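\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}
\newenvironment{mycase}[1]{\par\addvspace{\medskipamount}\noindent\textbf{#1}\quad}{\par\addvspace{\medskipamount}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\emb}{\hookrightarrow}

\title{A short proof of the classification of bipartiteness thresholds for tripartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $H$, let $\delta_\chi(H,2)$ be the minimum-degree density above which every large $H$-free graph is bipartite. Ning, Wang and Xue proved that
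\[
\{\delta_\chi(H,2):\chi(H)=3\}=\left\{\frac12,\frac25,\frac27,\frac14,\frac29,\frac15,\frac2{11},\frac16\right\},
\]
and they described the graphs attaining each value. We give a short proof of both results.

The proof replaces the host graph by one odd cycle together with a bounded random sample, whose vertices may be used repeatedly. Either a short odd closed walk already yields $H$, or the sample splits into two bipartite components. In the latter case one argument handles the thresholds $1/5$ and $1/6$ together. The only outside tools are Hoeffding's inequality and Erd\H{o}s's theorem on complete partite hypergraphs.
\end{abstract}

\section{Introduction}

A graph $G$ is \emph{$H$-free} if $H$ is not a subgraph of $G$. The largest edge density of an $H$-free graph depends only on the chromatic number $\chi(H)$. The minimum degree that forces an $H$-free graph to be $r$-colorable depends on much finer features of $H$. It is measured by
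\[
\delta_\chi(H,r):=\inf\{c:\text{ for all large $n$, every $H$-free $n$-vertex $G$ with $\delta(G)\ge cn$ has $\chi(G)\le r$}\}.
\]
As a function of $r$, this is the \emph{chromatic profile} of $H$. Its study goes back to Erd\H{o}s and Simonovits \cite{ES}, and determining it is Problem~45 of Allen, B\"ottcher, Griffiths, Kohayakawa and Morris \cite{ABGKM}. Ning, Wang and Xue recently settled the case $r=2$, $\chi(H)=3$.

\begin{theorem}[{\cite[Theorem 1.4]{NWX}}]\label{thm:values}
As $H$ ranges over the $3$-chromatic graphs, $\delta_\chi(H,2)$ takes exactly the values
\[
\frac12,\quad\frac25,\quad\frac27,\quad\frac14,\quad\frac29,\quad\frac15,\quad\frac2{11},\quad\frac16 .
\]
\end{theorem}

This paper gives a short proof of Theorem~\ref{thm:values} and of the structural classification behind it, Theorem~\ref{thm:class} below.

\subsection{Related work}

Andr\'asfai, Erd\H{o}s and S\'os \cite{AES} proved that $\delta_\chi(K_3,2)=2/5$. Longer odd cycles were treated by H\"aggkvist \cite{Hag} and by Yuan and Peng \cite{YP}, and their joins with cliques by Hu, Hong, Ma, Liu and Zhang \cite{HHMLZ}. The threshold for being bipartite after deleting $o(n^2)$ edges was found by {\L}uczak and Simonovits \cite{LS}; see also Illingworth \cite{Ill} and Xue \cite{Xue}.

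The only earlier proof of Theorem~\ref{thm:values} that we know is the one in \cite{NWX}. It combines the removal lemma, a counting theorem of Alon and Shikhelman \cite{AS} and the results of \cite{Hag,YP} to reduce the problem to graphs that are one vertex away from bipartite. These graphs are then analyzed separately at the densities $1/4$, $1/5$ and $1/6$, and this analysis fills most of the paper. The proof below needs neither those results nor that reduction.

Several of our ingredients are known. Sampling a bounded subgraph that inherits the minimum degree, and then finding a blow-up of it, is the method of Lang \cite{Lang} and of Lang and Sanhueza-Matamala \cite{LSM}. Xue \cite{Xue} also uses sampling for the approximate problem. Counting neighbors on a shortest odd cycle comes from \cite{AES}. Embedding $H$ by distance layers from a critical edge appears in Gishboliner, Jin and Sudakov \cite[Section 5]{GJS} and in \cite[Fact 2.4]{NWX}. The lower-bound constructions and examples are taken from \cite{NWX}, where a splitting of the host graph into two bipartite pieces also occurs. Our contribution is to keep an odd cycle fixed while sampling, and to solve the resulting finite problem by the argument of Section~\ref{sec:two}.

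\subsection{Reduction of Theorem \ref{thm:values}}

Let $\chi(H)=3$. An edge of $H$ is \emph{critical} if deleting it leaves a bipartite graph, and $H$ is \emph{color-critical} if it has such an edge. Graphs without a critical edge account for one value.

\begin{proposition}[\cite{ES}]\label{prop:half}
If $\chi(H)=3$ and $H$ is not color-critical, then $\delta_\chi(H,2)=1/2$.
\end{proposition}

For the remaining graphs the answer involves the \emph{odd girth}, the least length of an odd cycle, and the families $\GG_i$ of Definition~\ref{def:G}.

\begin{theorem}[{\cite[Theorem 1.6]{NWX}}]\label{thm:class}
For a color-critical $3$-chromatic graph $H$ of odd girth $g$,
\[
\delta_\chi(H,2)=\begin{cases}
2/5 & \text{if } g=3,\\
2/7 & \text{if } g=5,\\
1/4 & \text{if } g\ge7 \text{ and } H\not\emb\GG_i \text{ for some } i\le4,\\
2/9 & \text{if } g=7 \text{ and } H\emb\GG_{[4]},\\
1/5 & \text{if } g\ge9,\ H\emb\GG_{[4]} \text{ and } H\not\emb\GG_5,\\
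2/11 & \text{if } g=9 \text{ and } H\emb\GG_{[5]},\\
1/6 & \text{if } g\ge11 \text{ and } H\emb\GG_{[5]}.
\end{cases}
\]
\end{theorem}

\subsection{The constructions}

We write $C_\ell[n_1,\dots,n_\ell]$ for the blow-up of $C_\ell$ with classes of the given sizes, in cyclic order. A star marks a large class. In each $n$-vertex graph below, the large classes are as equal in size as possible.

\begin{definition}[\cite{NWX}]\label{def:G}
Let $B$ consist of large classes $X,Y,Z,W$, with $X$ complete to $Y$ and $Z$ complete to $W$.
\begin{itemize}
\item[\rm(i)] $G_1(n)$ is $B$ plus two edges $z^*x^*$ and $z^*y^*$, where $x^*\in X$, $y^*\in Y$ and $z^*\in Z$.
\item[\rm(ii)] $G_2(n)$ is $B$ plus a vertex $u_1$ joined to $X\cup Z$, a vertex $u_2$ joined to $X$, a vertex $u_3$ joined to $Z$, and the edge $u_2u_3$.
\item[\rm(iii)] $G_3(n)=C_7[*,*,1,1,*,*,1]$.
\item[\rm(iv)] $G_4(n)$ is $B$ plus vertices $u_1,u_3$ joined to $X$, a vertex $u_2$ joined to $Z$, a vertex $u_4$ joined to $W$, and the edges $u_1u_2$ and $u_3u_4$.
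\item[\rm(v)] $G_5(n)=C_9[*,*,*,1,1,*,*,1,1]$.
\item[\rm(vi)] $G_6(n)$ consists of three disjoint complete bipartite graphs with large classes, plus a triangle with one vertex in each of them.
\end{itemize}
We write $H\emb\GG_i$ if $H\subseteq G_i(n)$ for some $n$, and $H\emb\GG_{[t]}$ if this holds for every $i\le t$.
\end{definition}

The graph $G_6(n)$ is due to H\"aggkvist \cite{Hag}; its triangle is its only odd cycle. The odd girths of $G_4(n)$ and $G_5(n)$ are $7$ and $9$. None of the six graphs is bipartite, and
\begin{equation}\label{eq:deg}
\frac{\delta(G_i(n))}{n}\to\frac14\quad(i\le4),\qquad
\frac{\delta(G_5(n))}{n}\to\frac15,\qquad
\frac{\delta(G_6(n))}{n}\to\frac16 .
\end{equation}
We also need the graph $G_1^-(n):=G_1(n)-x^*y^*$.

\subsection{Reduction of the proof of Theorem \ref{thm:class}}

We prove the classification as a single formula, in which $G_2$ and $G_3$ do not appear. Put
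\[
\tau(H)=\begin{cases}
1/6 & \text{if } H\emb\GG_1 \text{ and } H\emb\GG_5,\\
1/5 & \text{if } H\emb\GG_1,\ H\emb\GG_4 \text{ and } H\not\emb\GG_5,\\
1/4 & \text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:formula}
Every color-critical $3$-chromatic graph $H$ of odd girth $g$ satisfies
\[
\delta_\chi(H,2)=\max\left\{\frac2{g+2},\ \tau(H)\right\}.
\]
\end{theorem}

For the upper bound we work in the following finite setting.

\begin{definition}
Let $c>0$. A \emph{$c$-model} is a graph $F$ with a distinguished nonempty set $R\subseteq V(F)$ such that every vertex of $F$ has more than $c|R|$ neighbors in $R$.

A graph \emph{fits} into $F$ if it has a homomorphism to $F$ under which each vertex outside $R$ has at most one preimage. A closed walk in $F$ is \emph{tame} if all its terms, except possibly two consecutive ones, lie in $R$.
\end{definition}

Thus the vertices of $R$ may be used any number of times, and the others only once. If a graph fits into $F$, then so do its subgraphs. The next theorem passes from the host graph to a model, and it is the only step that involves error terms.

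\begin{theorem}\label{thm:model}
Let $c\ge1/6$, $\varepsilon>0$ and $h\in\mathbb N$, and let $n$ be sufficiently large. Every non-bipartite $n$-vertex graph $G$ with $\delta(G)\ge(c+\varepsilon)n$ has an induced subgraph $F$ that is a $c$-model with the following properties.
\begin{itemize}
\item[\rm(i)] $V(F)\setminus R$ is the vertex set of a shortest odd cycle of $G$. In particular, $F$ is not bipartite.
\item[\rm(ii)] Every graph on at most $h$ vertices that fits into $F$ is a subgraph of $G$.
\end{itemize}
\end{theorem}

The two terms of the maximum in Theorem~\ref{thm:formula} correspond to two kinds of model.

\begin{theorem}\label{thm:tame}
Let $H$ be a color-critical $3$-chromatic graph of odd girth $g$, and let $c\ge2/(g+2)$. Then $H$ fits into every $c$-model that has a tame odd closed walk.
\end{theorem}

\begin{theorem}\label{thm:two}
Let $F$ be a non-bipartite $c$-model with no tame odd closed walk. Then:
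\begin{itemize}
\item[\rm(i)] $c<1/4$;
\item[\rm(ii)] if $c\ge1/5$, then every $G_1^-(n)$ fits into $F$, or every $G_4(n)$ does;
\item[\rm(iii)] if $c\ge1/6$, then every $G_1^-(n)$ fits into $F$, or every $G_5(n)$ does.
\end{itemize}
\end{theorem}

\subsection{Notation and organization of the paper}

Walks may repeat vertices. A \emph{term} of a walk is a vertex together with its position, so different terms may be the same vertex. A closed walk of length $\ell$ has $\ell$ terms, indexed modulo $\ell$, and an \emph{arc} is a stretch of it between two terms. In a model, $N(v)$ always denotes the set of neighbors of $v$ \emph{in $R$}; this set is never empty.

Section~\ref{sec:model} proves Theorems~\ref{thm:model} and~\ref{thm:tame}. Section~\ref{sec:main} deduces the main results, assuming Theorem~\ref{thm:two}, which is proved in Section~\ref{sec:two}. Section~\ref{sec:end} recovers two auxiliary theorems of \cite{NWX}.

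\section{Proofs of Theorems \ref{thm:model} and \ref{thm:tame}}\label{sec:model}

Both proofs shorten an odd closed walk in the same way.

\begin{lemma}\label{lem:short}
Let $L$ be a closed walk of odd length $\ell\ge5$, and let $U$ be a vertex set in which every term of $L$ has more than $2|U|/\ell$ neighbors. Then some $w\in U$ is adjacent to both ends of an arc of $L$ of odd length at most $\ell-4$. This arc and $w$ form a shorter odd closed walk.
\end{lemma}

\begin{proof}
By double counting, some $w\in U$ is adjacent to three terms of $L$. They cut $L$ into three arcs, at least one of which has odd length. Take a shortest odd arc. If its length were at least $\ell-2\ge3$, then the other two arcs would have length one, contrary to its choice.
\end{proof}

\subsection{Proof of Theorem \ref{thm:model}}

We use Hoeffding's inequality \cite{Hoe}: a binomial variable $\xi$ with at most $m$ trials satisfies $\Pr(\xi\le\mathbb E\xi-a)\le e^{-2a^2/m}$ for $a>0$. We also use Erd\H{o}s's theorem in its $m$-partite form.

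\begin{theorem}[\cite{Erd}]\label{thm:erdos}
Let $m,h\in\mathbb N$ and $\gamma>0$, and let $V$ be a sufficiently large finite set. Every subset of $V^m$ of size at least $\gamma|V|^m$ contains a product $X_1\times\dots\times X_m$ with $|X_1|=\dots=|X_m|=h$.
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:model}}]
Let $S$ be the vertex set of a shortest odd cycle of $G$. Since $\delta(G)>n/6$, Lemma~\ref{lem:short} with $U=V(G)$ gives $|S|\le11$.

Fix an integer $m\ge2/\varepsilon$ with $(m+11)e^{-\varepsilon^2m/2}\le1/4$. Choose $r_1,\dots,r_m\in V(G)$ uniformly and independently, and put $R=\{r_1,\dots,r_m\}$. Call the tuple \emph{good} if its entries are distinct, lie outside $S$, and make $G[S\cup R]$ a $c$-model.

Let $v$ be a vertex of $S$, or one of the $r_i$, on whose value we condition. The number of $j$ with $vr_j\in E(G)$ dominates a binomial variable with $m-1$ trials and mean
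\[
(c+\varepsilon)(m-1)\ge cm+\varepsilon m/2 .
\]
So this number is at most $cm$ with probability at most $e^{-\varepsilon^2m/2}$. The probability of a repeated entry or an entry in $S$ is $O(1/n)$. By the union bound, at least $n^m/2$ tuples are good.

Renaming $r_i$ as $i$ turns $G[S\cup R]$ into a graph on $S\cup\{1,\dots,m\}$, and there are at most $2^{(m+11)^2}$ such graphs. By pigeonhole and Theorem~\ref{thm:erdos}, there are $h$-sets $X_1,\dots,X_m$ such that all tuples in $X_1\times\dots\times X_m$ are good and give the same graph. Fix one of these tuples and let $F=G[S\cup R]$. Then (i) holds.

As all tuples in the product are good, the sets $X_i$ are disjoint from each other and from $S$. As they all give the same graph, $X_i$ is complete to $X_j$ whenever $r_ir_j\in E(F)$, and complete to $v\in S$ whenever $r_iv\in E(F)$. So if a graph on at most $h$ vertices fits into $F$, we embed it in $G$ by moving the preimages of each $r_i$ to distinct vertices of $X_i$.
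\end{proof}

\subsection{Proof of Theorem \ref{thm:tame}}

\begin{lemma}\label{lem:layers}
Let $H$ be a color-critical $3$-chromatic graph of odd girth $g$. If a model has a tame closed walk of odd length $\ell\le g$, then $H$ fits into it.
\end{lemma}

\begin{proof}
Write the walk as $v_0v_1\dots v_{\ell-1}v_0$ with $v_1,\dots,v_{\ell-2}\in R$, and pick $w\in N(v_{\ell-2})$. Let $xy$ be a critical edge of $H$. Color $H-xy$ properly in red and blue, with $x$ red, and let $d(a)\le\infty$ be the distance from $x$ to $a$ in $H-xy$. Since $H$ is not bipartite, $y$ is red. Hence every $x$--$y$ path in $H-xy$ forms an odd cycle with $xy$, and $d(y)\ge g-1\ge\ell-1$. Define
\[
\phi(a)=\begin{cases}
v_{d(a)} & \text{if } d(a)\le\ell-2,\\
v_{\ell-1} & \text{if } a=y,\\
v_{\ell-2} & \text{for all other blue } a,\\
w & \text{for all other red } a.
\end{cases}
\]
An edge of $H-xy$ whose ends both have $d\le\ell-2$ joins consecutive layers, so it maps to an edge of the walk. Any other edge of $H-xy$ has $d\ge\ell-2$ at both ends. Since $\ell-2$ is odd, its blue end maps to $v_{\ell-2}$ and its red end maps to $w$ or $v_{\ell-1}$. Finally, $xy$ maps to $v_0v_{\ell-1}$. Thus $\phi$ is a homomorphism. Only $x$ and $y$ can map outside $R$, and their images differ.
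\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:tame}}]
Take a shortest tame odd closed walk, of length $\ell$. If $\ell\ge g+2$, then $c\ge2/\ell$, and Lemma~\ref{lem:short} with $U=R$ gives a shorter odd closed walk. This walk is tame: its new term lies in $R$, and if the arc contains both exceptional terms, then they are consecutive on it, because its length is less than $\ell-1$. Hence $\ell\le g$, and Lemma~\ref{lem:layers} applies.
\end{proof}

\section{Proofs of the main results (assuming Theorem \ref{thm:two})}\label{sec:main}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:formula}}]
Put $\tau=\tau(H)$ and $c=\max\{2/(g+2),\tau\}$.

For the lower bound, balanced blow-ups of $C_{g+2}$ are non-bipartite and $H$-free, so $\delta_\chi(H,2)\ge2/(g+2)$. If $\tau=1/4$, then all $G_1(n)$ or all $G_4(n)$ are $H$-free. If $\tau=1/5$, then all $G_5(n)$ are $H$-free. If $\tau=1/6$, then $H$ is triangle-free, so all $G_6(n)$ are $H$-free. By \eqref{eq:deg}, $\delta_\chi(H,2)\ge\tau$.

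For the upper bound, fix $\varepsilon>0$ and let $G$ be a large non-bipartite graph with $\delta(G)\ge(c+\varepsilon)|V(G)|$. Let $F$ be the $c$-model given by Theorem~\ref{thm:model} with $h=|V(H)|$. It suffices to show that $H$ fits into $F$.

By Theorem~\ref{thm:tame}, we may assume that $F$ has no tame odd closed walk. Then $\tau\le c<1/4$ by Theorem~\ref{thm:two}(i). So $H\emb\GG_1$; moreover $H\emb\GG_4$ if $\tau=1/5$, and $H\emb\GG_5$ if $\tau=1/6$. In particular, $H$ is triangle-free.

Deleting either $z^*x^*$ or $z^*y^*$ makes $G_1(n)$ bipartite. A copy of $H$ in $G_1(n)$ therefore uses both edges, and so it avoids $x^*y^*$. Hence $H\subseteq G_1^-(n)$ for some $n$. Now $H$ fits into $F$ by Theorem~\ref{thm:two}(ii) if $\tau=1/5$, and by Theorem~\ref{thm:two}(iii) if $\tau=1/6$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:class}}]
Apply Theorem~\ref{thm:formula}. For $g=3$ and $g=5$ we have $2/(g+2)>1/4\ge\tau(H)$, which gives the first two lines. For $g\ge7$ the formula is at most $1/4$, so the third line follows from \eqref{eq:deg}. If $H\emb\GG_{[4]}$, then $\tau(H)$ is $1/6$ or $1/5$ according as $H\emb\GG_5$ or not. The last four lines now follow from $\frac29>\frac15>\frac2{11}>\frac16>\frac2{13}$.
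\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:half}}]
Add one edge to a balanced complete bipartite graph. The result is non-bipartite, and all its non-bipartite subgraphs are color-critical, so it is $H$-free. Conversely, in a $\frac12$-model any two adjacent vertices of $R$ have a common neighbor in $R$. So $R$ contains a triangle, $H$ fits into the model, and Theorem~\ref{thm:model} gives the upper bound.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:values}}]
By Proposition~\ref{prop:half} and Theorem~\ref{thm:formula}, no other value occurs. The graphs $K_{2,2,2}$, $C_3$ and $C_5$ give $1/2$, $2/5$ and $2/7$. Every odd cycle embeds into $\GG_1$. Also $C_7\emb\GG_4$ and $C_9,C_{11}\emb\GG_5$, so these three cycles give $2/9$, $2/11$ and $1/6$.

In a blow-up of an odd cycle, the critical edges are exactly those joining two singleton classes. Thus $C_7[1,1,2,2,2,2,2]$ has just one critical edge, while every non-bipartite subgraph of $G_1(n)$ has at least two. This graph gives $1/4$.

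Finally, let $H=C_9[1,1,1,1,1,2,2,2,2]$. It embeds into $\GG_1$ with its second vertex as $z^*$. It embeds into $\GG_4$ by placing its nine classes at $u_2,u_1,X,u_3,u_4,W,Z,W,Z$. Any two critical edges of $H$ are within distance two, whereas every non-bipartite subgraph of $G_5(n)$ has two critical edges at distance at least three. So $H\not\emb\GG_5$, and $H$ gives $1/5$.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

Let $F$ be a non-bipartite $c$-model with no tame odd closed walk. For a component $K$ of $F[R]$, let $V_K$ be the set of vertices of $F$ that have a neighbor in $K$. Then $V_K$ contains $K$, and the sets $V_K$ cover $V(F)$.

\begin{claim}\label{cl:bip}
Each $F[V_K]$ is bipartite.
\end{claim}

\begin{proof}
An odd cycle in $K$ would be tame, so $K$ is bipartite. Let $A$ and $A'$ be the sets of vertices with a neighbor in its first and its second side, respectively. A vertex of $A\cap A'$ lies on an odd closed walk whose other terms are in $K$. The ends of an edge inside $A$, or inside $A'$, are joined by an even walk with interior in $K$. Either would give a tame odd closed walk, so $(A,A')$ is a bipartition of $F[V_K]$.
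\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:two} (i)}]
Since $F$ is not bipartite, Claim~\ref{cl:bip} shows that $F[R]$ has at least two components. Two adjacent vertices of a component have disjoint neighborhoods within it, so each component has more than $2c|R|$ vertices. Hence $c<1/4$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:two} (ii), (iii)}]
Let $k=2$ for (ii) and $k=3$ for (iii). Then $c\ge1/(k+3)$, and therefore
\begin{equation}\label{eq:pig}
\text{in any list of $k+3$ vertices, two members have a common neighbor in $R$.}
\end{equation}
Each component of $F[R]$ has more than $|R|/3$ vertices, so there are exactly two, $K_1$ and $K_2$. Put $V_i=V_{K_i}$ and fix proper colorings $f_i\colon V_i\to\mathbb Z_2$ of $F[V_i]$. Call a vertex \emph{pure} if it lies in only one of $V_1$ and $V_2$. All vertices of $R$ are pure.

A \emph{link} is a pair $(x,y)$ of one of two kinds:
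\begin{itemize}
\item $x=y\in V_1\cap V_2$, a link of \emph{length zero};
\item $x\in V_1\setminus V_2$, $y\in V_2\setminus V_1$ and $xy\in E(F)$, a link of \emph{length one}.
\end{itemize}
The \emph{parity} of a link is $f_1(x)+f_2(y)$ plus its length, modulo $2$. Suppose that all links have the same parity. After adding $1$ to $f_2$ if necessary, this parity is $0$. Then $f_1$ and $f_2$ agree on $V_1\cap V_2$, and together they color $F$ properly, because an edge lying in neither $V_1$ nor $V_2$ is a link. This is impossible.

So there are links $(x_1,y_1)$ and $(x_2,y_2)$ of different parities. Let $s\in\{0,1,2\}$ be the sum of their lengths. Let $P$ be a shortest walk from $x_1$ to $x_2$ among those of length at least two with interior in $K_1$. Define $Q$ in the same way from $y_1$, $y_2$ and $K_2$. These walks exist because $K_1$ and $K_2$ are connected. Their lengths $p$ and $q$ satisfy
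\[
p\equiv f_1(x_1)+f_1(x_2),\qquad q\equiv f_2(y_1)+f_2(y_2)\pmod2 .
\]
Hence $P$, $Q$ and the two links form a closed walk $L$ of odd length $\ell=p+q+s$.

\begin{claim}\label{cl:steps}
Two terms of $L$ with a common neighbor in $R$ either both lie on $P$ and are two steps apart on $P$, or both lie on $Q$ and are two steps apart on $Q$.
\end{claim}

\begin{proof}
Say the common neighbor is in $K_1$. The terms of $L$ outside $P$ belong to $V_2\setminus V_1$, so both terms lie on $P$. By Claim~\ref{cl:bip}, they are an even number of steps apart on $P$. If this number were at least four, the common neighbor would shorten $P$.
\end{proof}

\begin{claim}\label{cl:len}
We have $\ell\le2k+3$, $p+s\le k+3$ and $q+s\le k+3$.
\end{claim}

\begin{proof}
Write $L=v_0v_1\dots v_{\ell-1}v_0$, starting at $v_0=x_1$ and running along $P$ first. Consider the $(\ell+1)/2$ terms
\begin{equation}\label{eq:list}
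v_1,\ v_5,\ v_9,\ \dots,\ v_{2\ell-1}=v_{-1}.
\end{equation}
For $1\le j\le(\ell-1)/2$, we have $4j\in\{0,2,-2\}$ modulo $\ell$ only if $2j=\ell-1$. So these terms occupy distinct positions, and only $v_1$ and $v_{-1}$ are two steps apart on $L$. But $v_1$ is not a term of $Q$, and $v_{-1}$ is not a term of $P$. By Claim~\ref{cl:steps}, no two terms in \eqref{eq:list} have a common neighbor in $R$. Now \eqref{eq:pig} gives $(\ell+1)/2\le k+2$, that is, $\ell\le2k+3$.

Next, the only impure terms of $P$ are its ends at links of length zero, so $P$ has $p+s-1$ consecutive pure terms. Suppose that $p+s\ge k+4$, and let $a_1,\dots,a_{k+3}$ be consecutive pure terms of $P$. Take $a_1,a_2,a_5$ if $k=2$, and $a_1,a_2,a_5,a_6$ if $k=3$. The neighborhoods in $R$ of these $k+1$ terms lie in $K_1$, and they are pairwise disjoint by Claim~\ref{cl:steps}. Adding two adjacent vertices of $K_2$ to the list contradicts \eqref{eq:pig}. The bound on $q+s$ is symmetric.
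\end{proof}

It remains to read off the required graph from $L$.

\begin{mycase}{Case 1.} The two links share a vertex.\end{mycase}

A link of length zero is a single impure vertex, while a link of length one has two pure vertices. So both links have length one, and by symmetry we may assume $x_1=x_2$ and $y_1\ne y_2$. Then $p=s=2$, so $q$ is odd. By Claim~\ref{cl:len}, $2\le q\le k+1\le4$. Hence $Q=y_1b\,b'y_2$ for some $b,b'\in R$. Pick $w\in N(x_1)$ and $w'\in N(w)$. The map
\begin{gather*}
z^*\mapsto x_1,\qquad x^*\mapsto y_1,\qquad y^*\mapsto y_2,\\
Y\setminus\{y^*\}\mapsto b,\qquad X\setminus\{x^*\}\mapsto b',\qquad W\mapsto w,\qquad Z\setminus\{z^*\}\mapsto w'
\end{gather*}
shows that every $G_1^-(n)$ fits into $F$.

\begin{mycase}{Case 2.} The two links are disjoint.\end{mycase}

Now no vertex outside $R$ occurs twice on $L$. We adjust $P$ and $Q$ until their lengths are $k$ and $k+1$, keeping this property and keeping their interiors in $R$.

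First, while $\ell<2k+3$, lengthen the shorter of $P$ and $Q$ by two, by stepping from an interior term to a neighbor in $R$ and back. If, say, $p\le q$ before such a step, then $2(p+s)\le\ell+s\le2k+3$, so $p+s\le k+1$. Thus the bounds of Claim~\ref{cl:len} survive the step. We end with $\ell=2k+3$. Then $p=\ell-(q+s)\ge k$, and likewise $q\ge k$.

Second, while there is a link of length zero, remove the end edge at this link from the longer of $P$ and $Q$, and regard that edge as the link. This leaves $L$ unchanged and raises $s$ by one. Before the step $p+q=2k+3-s\ge2k+2$, so both lengths remain at least $k$. We end with $s=2$ and $\{p,q\}=\{k,k+1\}$.

So, in cyclic order, $L$ consists of an edge, a walk of length $k$, an edge, and a walk of length $k+1$, where both walks have their interiors in $R$.

If $k=3$, map the nine classes of $G_5(n)$ around $L$, with the four singleton classes at the ends of the two edges. If $k=2$, map $u_1,X,u_3,u_4,W,Z,u_2$ around $L$, with $u_1,X,u_3$ on the walk of length two, and map $Y$ to a neighbor in $R$ of the image of $X$. In both cases the large classes go to $R$, and no vertex outside $R$ is used twice. Hence every $G_5(n)$, respectively every $G_4(n)$, fits into $F$.
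\end{proof}

\section{Concluding remarks}\label{sec:end}

Two auxiliary theorems of \cite{NWX}, neither of which was used above, also follow from these arguments. Let $H$ be color-critical and $3$-chromatic, with odd girth $g$.

\medskip\noindent\textbf{Odd girth three.}
Let $g=3$, and let $G$ be a large graph with $\delta(G)\ge(1/3+\varepsilon)|V(G)|$ that contains a triangle. In the $\frac13$-model given by Theorem~\ref{thm:model}, the vertices outside $R$ form a triangle, and two of them have a common neighbor in $R$. This gives a tame triangle, so $H\subseteq G$ by Lemma~\ref{lem:layers}. Thus, above density $1/3$, a large graph is $H$-free exactly when it is triangle-free. Since $\delta_\chi(K_3,r)\ge1/3$ for every $r$ \cite{ES}, we get $\delta_\chi(H,r)=\delta_\chi(K_3,r)$ for all $r\ge2$. With the known profile of $K_3$, this is \cite[Theorem 1.8]{NWX}.

\medskip\noindent\textbf{The vertex-extendable threshold.}
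The parameter $\delta_{\mathrm{ext}}(H,2)$ of \cite{NWX} is defined like $\delta_\chi(H,2)$, but only for graphs $G$ such that $G-u$ is bipartite for some vertex $u$. For $g\ge5$ it equals $\tau(H)$, which gives \cite[Theorem 1.11]{NWX}. The lower bounds hold because every $G_i(n)$ has such a vertex.

For the upper bound, run the proof of Theorem~\ref{thm:formula} with $c=\tau(H)$. Note that $g\ge2/c-3$, and that $u\notin R$ because $u$ lies on every odd cycle. Only the appeal to Theorem~\ref{thm:tame} must be replaced. Let $v_0\dots v_{\ell-1}v_0$ be a shortest tame odd closed walk. It passes through $u$ exactly once, say $v_0=u$. By minimality, two terms with a common neighbor in $R$ are two steps apart. Moreover, $v_1$ and $v_{-1}$ have no common neighbor in $R$, as $G-u$ is bipartite. So the terms \eqref{eq:list} have disjoint neighborhoods in $R$, and $\ell+1<2/c$. Since $2/c$ is an even integer, $\ell\le2/c-3\le g$, and Lemma~\ref{lem:layers} applies.

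\medskip
Like the threshold itself, our argument is asymptotic. For odd cycles it gives $\delta_\chi(C_g,2)=\max\{2/(g+2),1/6\}$, but not the exact degree conditions or the explicit bounds on $n$ obtained in \cite{Hag,YP}.

\end{document}
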